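\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Group retracts of minimal groups]
{A short proof that every topological group is a group retract of a minimal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Megrelishvili's theorem that every
Hausdorff topological group is a group retract of a minimal group. The
minimal group keeps the weight, character, pseudocharacter, completeness and
solvability of the given group. The proof uses one explicit pair of Banach
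spaces, spanned by the distance functions and by the point evaluations of a
pseudometric space. The norm is the H\"older norm of exponent $1/2$, and the
triangle inequality takes the place of the Banach space factorization in the
original argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Stephenson \cite{St} and Do\"{\i}chinov \cite{Do}, one calls a
Hausdorff topological group \emph{minimal} if every coarser Hausdorff group
topology on it equals the given one. We refer to the survey \cite{DM14} for
background. A subgroup $G$ of a topological group $M$ is a \emph{group
retract} of $M$ if some continuous homomorphism $M\to G$ is the identity on
$G$.

Dierolf and Schwanengel \cite{DS} showed that all discrete groups are group
retracts of minimal groups. Arhangel'skii asked whether an arbitrary
topological group is a quotient of a minimal group \cite[Problem VI.6]{Ar},
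and whether it is a closed subgroup of one. A conjecture made by Pestov in
1983 implies a positive answer to both questions. It was proved by
Megrelishvili \cite{Me08}, whose introduction gives the history.

\medskip
\noindent\textbf{Main Theorem} (Megrelishvili):
\emph{Each Hausdorff topological group $G$ is a group retract of some minimal
group $M$.}
\medskip

The full statement \cite[Theorem 7.2]{Me08} says more. The group $M$ has the
same weight, character and pseudocharacter as $G$. It is Raikov complete,
Weil complete or solvable whenever $G$ is. The kernel of the retraction is
minimal, Weil complete and solvable. We prove all of this in
Theorem~\ref{t:main}, with a kernel which is even two-step nilpotent.

The proof in \cite{Me08} has two parts. The first, taken from \cite{Me95},
builds a minimal group out of continuous actions of $G$ on two normed spaces
in duality. The second constructs such actions. This is the main difficulty,
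because the adjoint of a continuous isometric action need not be continuous.
In \cite{Me08} it is overcome in several stages. Bounded functions which are
left and right uniformly continuous are realized as matrix coefficients,
using $G$-compactifications and an equivariant form of the
Davis--Figiel--Johnson--Pe{\l}czy\'nski factorization \cite{DFJP}. The
resulting spaces are then combined in $\ell_2$-sums, renormed on each side,
factored and completed. We know of no other proof for general $G$.

Here the second part is replaced by one formula. Let $G$ act by isometries on
a pseudometric space $(X,\rho)$. The triangle inequality gives
\begin{equation}\label{e:four}
\begin{split}
|\rho(y,v)-\rho(z,v)-\rho(y,w)+\rho(z,w)|
&\le 2\min\{\rho(y,z),\rho(v,w)\}\\
&\le 2\sqrt{\rho(y,z)}\,\sqrt{\rho(v,w)} .
\end{split}
\end{equation}
Hence, for the H\"older norm of exponent $1/2$, the function $\rho(z,\cdot)$
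and the functional of evaluation at $z$ \emph{both} depend continuously on
$z$. Their closed linear spans are the required spaces
(Theorem~\ref{t:pair}).

We also shorten the first part. We take the Heisenberg group with center
$\T=\R/\Z$, so that no extra group of dilations is needed, and we check
minimality directly (Theorem~\ref{t:min}). This check uses neither coset
topologies nor Merson's Lemma nor central retractions. Apart from basic facts
on topological groups and normed spaces, the only result we quote is the
classical existence of invariant pseudometrics. In the appendix we show that
the same argument also yields the particular group $M$ described in
\cite[Theorem 7.2(a)]{Me08}.

Several ingredients come from earlier work. The plan of extending a
generalized Heisenberg group by $G$ is due to Megrelishvili \cite{Me95}, as
is the use of commutators and of norm bounded neighborhoods.
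Theorem~\ref{t:min} can also be derived from the general criteria
\cite[Theorem 4.3]{Me95} and \cite[Corollary 5.2]{DM10}, and we claim no
novelty for the principle behind it. The closest model for our construction
is the non-archimedean case, treated by Megrelishvili and Shlossberg
\cite{MS} with the group $C(X,\Z_2)$ of a Stone space $X$ and its dual.
Distance functions and point evaluations are used as in the Kuratowski and
Arens--Eells \cite{AE} embeddings; see \cite{We} for H\"older spaces and
\cite{Me24} for group actions on Lipschitz-free spaces. Inequality
\eqref{e:four} is elementary and is the Cauchy--Schwarz inequality of Berg
and Nikolaev \cite{BN} for $\sqrt\rho$. What appears to be new is its use to
make an action and its adjoint continuous at the same time.

\section{Preliminaries: pseudometrics and semidirect products}

Topological groups are Hausdorff, with identity $e$, and
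$[u,v]=uvu^{-1}v^{-1}$. The weight $w$, character $\chi$, pseudocharacter
$\psi$ and density $d$ are taken to be infinite cardinals. Normed spaces are
real, and $B_E$ is the closed unit ball of $E$. A linear isometric action of
$G$ on $E$ has the \emph{adjoint action} $(gf)(x)=f(g^{-1}x)$ on $E^*$.

If $G$ acts continuously by automorphisms on a topological group $N$, then
$N\leftthreetimes G$ denotes the semidirect product with the product
topology. We write its elements as $ng$, with $n\in N$ and $g\in G$. The map
$p(ng)=g$ is a group retraction with kernel $N$. A group is \emph{Weil
complete} if it is complete in the left (equivalently, the right) uniformity,
and \emph{Raikov complete} if it is complete in the two-sided uniformity.

The next three lemmas are standard. For the first compare \cite{Te}, and for
the third \cite[Proposition 12.5]{RD}.

\begin{lem}\label{l:X}
Every topological group $G$ acts by isometries on a pseudometric space
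$(X,\rho)$ of diameter $1$ and density at most $w(G)$ in such a way that, for
every net $(g_\lambda)$ in $G$,
\begin{equation}\label{e:top}
g_\lambda\to e\quad\Longleftrightarrow\quad
\rho(g_\lambda z,z)\to0\ \text{ for all } z\in X .
\end{equation}
\end{lem}

\begin{proof}
Let $(U_i)_{i\in I}$ be a base at $e$ with $|I|=\chi(G)$, repetitions being
allowed. By the Birkhoff--Kakutani construction \cite[Section 3.3]{AT}, for
each $i$ there is a continuous left invariant pseudometric $\rho_i\le1$ on
$G$ with $\{g:\rho_i(g,e)<1\}\subset U_i$. Put $X=G\times I$ and
$g(h,i)=(gh,i)$. Let the distance between $(g,i)$ and $(h,j)$ be
$\rho_i(g,h)$ if $i=j$, and $1$ otherwise. The forward implication in
\eqref{e:top} holds because each $\rho_i$ is continuous. For the converse
take $z=(e,i)$. Finally, $d(X)\le d(G)\cdot|I|\le w(G)$.
\end{proof}

\begin{lem}\label{l:bounded}
A homomorphism $q$ from a topological group to a normed space is continuous
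if it is bounded on some neighborhood $U$ of $e$.
\end{lem}

\begin{proof}
Let $\norm{q}\le C$ on $U$. Given $n\ge1$, choose a neighborhood $W$ of $e$
with $W^n\subset U$. Then $\norm{q(u)}=\norm{q(u^n)}/n\le C/n$ for $u\in W$.
\end{proof}

\begin{lem}\label{l:complete}
Let $N$ be Weil complete. If $G$ is Weil complete (Raikov complete), then so
is $N\leftthreetimes G$.
\end{lem}

\begin{proof}
Let $m_\lambda=n_\lambda g_\lambda$ be a left (respectively, two-sided)
Cauchy net. Its image $(g_\lambda)$ under $p$ is Cauchy in the same sense, so
it converges to some $g\in G$. Then
$n_\lambda^{-1}n_\mu=g_\lambda(m_\lambda^{-1}m_\mu)g_\mu^{-1}\to geg^{-1}=e$.
Thus $(n_\lambda)$ is left Cauchy in $N$ and converges. Hence so does
$(m_\lambda)$.
\end{proof}

\section{Heisenberg groups over the circle}

The following is a special case of the t-exact birepresentations of
\cite{Me95}.

\begin{defn}\label{d:pair}
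Let a topological group $G$ act by linear isometries on a Banach space
$E\ne0$, and let $F$ be a closed subspace of $E^*$ invariant under the
adjoint action. We call $(E,F)$ an \emph{exact pair} for $G$ if:
\begin{itemize}
\item[(P1)] $\norm{x}=\sup\{f(x): f\in B_F\}$ for every $x\in E$;
\item[(P2)] the actions $G\times E\to E$ and $G\times F\to F$ are norm
continuous;
\item[(P3)] if $g_\lambda x\to x$ for every $x\in E$, then $g_\lambda\to e$.
\end{itemize}
\end{defn}

The \emph{Heisenberg group} of the pair is $H=(\T\times E)\leftthreetimes F$.
It is the space $\T\times E\times F$ with the multiplication
\[
(a,x,f)(a',x',f')=(a+a'+f(x'),\ x+x',\ f+f'),
\]
where the first coordinate is read modulo $1$. We identify $\T$ with the
central subgroup of all $(a,0,0)$. Commutators lie in $\T$:
\begin{equation}\label{e:comm}
[(a,x,f),(a',x',f')]=f(x')-f'(x) \pmod 1 .
\end{equation}
The map $q(a,x,f)=(x,f)$ is a homomorphism from $H$ to the space $E\times F$,
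which we norm by $\norm{x}+\norm{f}$. By (P2), the rule
$g(a,x,f)=(a,gx,gf)$ defines a continuous action of $G$ on $H$ by
automorphisms.

\begin{thm}\label{t:min}
If $(E,F)$ is an exact pair for $G$, then $M=H\leftthreetimes G$ is minimal.
\end{thm}

\begin{proof}
Let $\sigma$ be a Hausdorff group topology on $M$ coarser than the given
topology $\tau$. Subgroups of $M$ carry the topologies induced by $\sigma$
whenever $\sigma$ is mentioned.

\smallskip
\noindent\textbf{Step 1:} \emph{$\sigma$ and $\tau$ agree on $\T$.} This
holds because $\T$ is compact and $\sigma$ is Hausdorff.

\smallskip
\noindent\textbf{Step 2:} \emph{$q\colon H\to E\times F$ is
$\sigma$-continuous.} By Step~1 there is a $\sigma$-neighborhood $U$ of $e$
in $H$ such that $[u,u']$ lies in the arc $(-\frac14,\frac14)$ of $\T$ for
all $u,u'\in U$. Since $\sigma\subset\tau$, the set $U$ contains
$\{0\}\times\eps B_E\times\eps B_F$ for some $\eps>0$. Fix $(a,x,f)\in U$.
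The real numbers
\[
f(x')-f'(x),\qquad x'\in\eps B_E,\quad f'\in\eps B_F,
\]
form an interval containing $0$. By \eqref{e:comm} this interval lies in
$(-\frac14,\frac14)+\Z$, and hence in $(-\frac14,\frac14)$. By (P1) its
supremum is $\eps(\norm{f}+\norm{x})$. So $\norm{q}\le 1/(4\eps)$ on $U$, and
Lemma~\ref{l:bounded} applies.

\smallskip
Now let $m_\lambda=u_\lambda g_\lambda\to e$ in $\sigma$, where
$u_\lambda=(a_\lambda,x_\lambda,f_\lambda)\in H$ and $g_\lambda\in G$. It
suffices to show that $m_\lambda\to e$ in $\tau$.

\smallskip
\noindent\textbf{Step 3:} \emph{$g_\lambda\to e$ in $\tau$.} Let $x\in E$ and
$u=(0,x,0)$. The conjugates $m_\lambda um_\lambda^{-1}$ lie in $H$ and tend
to $u$ in $\sigma$. Since $E\times F$ is abelian,
$q(m_\lambda um_\lambda^{-1})=(g_\lambda x,0)$. Step~2 gives
$g_\lambda x\to x$ in norm, and (P3) applies.

\smallskip
\noindent\textbf{Step 4:} \emph{$u_\lambda\to e$ in $\tau$.} By Step~3,
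$u_\lambda=m_\lambda g_\lambda^{-1}\to e$ in $\sigma$. By Step~2,
$x_\lambda\to0$ and $f_\lambda\to0$ in norm. Therefore
$(a_\lambda,0,0)=u_\lambda(0,x_\lambda,f_\lambda)^{-1}\to e$ in $\sigma$, and
$a_\lambda\to0$ by Step~1.
\end{proof}

\section{Group representations on H\"older functions}

\begin{thm}\label{t:pair}
Every topological group $G$ has an exact pair $(E,F)$ with $d(E)\le w(G)$ and
$d(F)\le w(G)$.
\end{thm}

\begin{proof}
Take $(X,\rho)$ from Lemma~\ref{l:X}. Let $L$ be the space of all functions
$x\colon X\to\R$ for which some constant $C$ satisfies
\begin{equation}\label{e:holder}
|x(v)|\le C,\qquad |x(v)-x(w)|\le C\sqrt{\rho(v,w)}\qquad(v,w\in X).
\end{equation}
With the least such $C$ as $\norm{x}$, this is a Banach space. The group $G$
acts on it by the linear isometries $(gx)(v)=x(g^{-1}v)$.

For $z\in X$ put $r_z=\rho(z,\cdot)$. Since $\rho\le1$ and
$\rho\le\sqrt\rho$, we have $r_z\in L$. Define
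\[
E=\overline{\operatorname{span}}\,\{r_z:z\in X\}\subset L,\qquad
F=\overline{\operatorname{span}}\,\{\delta_z:z\in X\}\subset E^*,
\]
where $\delta_z(x)=x(z)$ and the closures are in norm. Here $E\neq0$ because
$\rho\not\equiv0$. Both spaces are $G$-invariant, since $gr_z=r_{gz}$ and
$g\delta_z=\delta_{gz}$. For $y,z\in X$ we have
\begin{gather}
\norm{\delta_z}\le1,\qquad
\norm{\delta_y-\delta_z}\le\sqrt{\rho(y,z)},\label{e:delta}\\
\rho(y,z)\le\norm{r_y-r_z}\le2\sqrt{\rho(y,z)}.\label{e:r}
\end{gather}
Indeed, \eqref{e:delta} restates \eqref{e:holder}. The supremum of
$|r_y-r_z|$ equals $\rho(y,z)$, being attained at $z$. This gives the lower
bound in \eqref{e:r} and, together with \eqref{e:four}, the upper bound.

\smallskip
(P1): Let $x\in E$ and $C=\sup\{f(x):f\in B_F\}$. Then $C\le\norm{x}$, and
$|f(x)|\le C\norm{f}$ for all $f\in F$. Taking $f=\delta_v$ and
$f=\delta_v-\delta_w$, we see from \eqref{e:delta} that $C$ satisfies
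\eqref{e:holder}. So $\norm{x}\le C$.

(P2): In each of $E$ and $F$ the action is isometric, so the vectors $\xi$
with $g\xi\to\xi$ as $g\to e$ form a closed subspace. By \eqref{e:top},
\eqref{e:delta} and \eqref{e:r}, this subspace contains all $r_z$
(respectively, all $\delta_z$), and so it is the whole space. Joint
continuity follows from
$\norm{g\xi-g_0\xi_0}\le\norm{\xi-\xi_0}+\norm{g_0^{-1}g\xi_0-\xi_0}$.

(P3): If $g_\lambda r_z\to r_z$ for all $z$, then $\rho(g_\lambda z,z)\to0$
for all $z$ by \eqref{e:r}. So $g_\lambda\to e$ by \eqref{e:top}.

\smallskip
Finally, the maps $z\mapsto r_z$ and $z\mapsto\delta_z$ are continuous, so
both densities are at most $d(X)\le w(G)$.
\end{proof}

\begin{remark}
Neither of the two more obvious norms would work. If $\rho(y,z)>0$, then
$(\delta_z-\delta_y)(r_y-r_z)=2\rho(y,z)$. With the supremum norm this forces
$\norm{\delta_y-\delta_z}\ge2$, and with the Lipschitz norm it forces
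$\norm{r_y-r_z}\ge2$. The square root divides the small quantity $\rho(y,z)$
between the two sides of the duality.
\end{remark}

\section{Proof of the main theorem}

\begin{thm}\label{t:main}
Let $G$ be a Hausdorff topological group. There are a minimal group $M$ and a
group retraction $p\colon M\to G$ with the following properties.
\begin{itemize}
\item[(a)] $M=H\leftthreetimes G$, where $H=(\T\times E)\leftthreetimes F$ is
the Heisenberg group of an exact pair of Banach spaces of density at most
$w(G)$.
\item[(b)] The kernel $H$ of $p$ is minimal, Weil complete and two-step
nilpotent.
\item[(c)] $M$ and $G$ have the same weight, character and pseudocharacter.
\item[(d)] Raikov completeness and Weil completeness each pass from $G$ to
$M$.
\item[(e)] Solvability passes from $G$ to $M$.
\end{itemize}
\end{thm}

\begin{proof}
(a): Take the pair given by Theorem~\ref{t:pair}. The group
$M=H\leftthreetimes G$ is minimal by Theorem~\ref{t:min}, and the projection
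$p$ is a group retraction.

(b): The pair $(E,F)$ is also exact for the trivial group, so $H$ is minimal
by Theorem~\ref{t:min}. It is Weil complete by Lemma~\ref{l:complete},
because $\T\times E$ and $F$ are complete abelian groups. It is two-step
nilpotent by \eqref{e:comm}.

(c): The space $M$ is $H\times G$, and $H$ is metrizable of weight at most
$w(G)$.

(d) follows from (b) and Lemma~\ref{l:complete}, and (e) follows from (b).
\end{proof}

In particular, $G$ is both a quotient and a closed subgroup of $M$, and $M$
is metrizable, second countable or Polish whenever $G$ is.

\section{Appendix}

The group in \cite[Theorem 7.2(a)]{Me08} is built on $\R$ instead of $\T$,
and has an additional factor of dilations. This section is not needed for
Theorem~\ref{t:main}. We include it to show that the original statement can
be recovered with its original group.

Let $(E,F)$ be an exact pair for $G$. The form $(x,f)\mapsto f(x)$ is
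$G$-invariant and satisfies $|f(x)|\le\norm{x}\norm{f}$, and each of the two
norms is the supremum of the form over the opposite unit ball. By (P3), no
strictly coarser group topology on $G$ keeps the action on $E$ continuous. In
the language of \cite{Me08}, we thus have a t-exact birepresentation in a
regular strong duality.

Let $H_\R=(\R\times E)\leftthreetimes F$ be defined like $H$, without
reduction modulo $1$. Let $\R_+$ be the multiplicative group of positive
reals, and let $\R_+\times G$ act on $H_\R$ by $(t,g)(a,x,f)=(ta,tgx,gf)$.
The group used in \cite{Me08} is
\[
M_+=H_\R\leftthreetimes(\R_+\times G)
=(H_\R\leftthreetimes\R_+)\leftthreetimes G .
\]

\begin{thm}
The group $M_+$ is minimal. If $(E,F)$ is the pair from
Theorem~\ref{t:pair}, then the retraction $M_+\to G$ has a minimal, Weil
complete and solvable kernel, and $M_+$ has properties
\textup{(c)}--\textup{(e)} of Theorem~\ref{t:main}.
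\end{thm}

\begin{proof}
We follow the proof of Theorem~\ref{t:min}, with $\R$, $H_\R$ and
$\R_+\times G$ in place of $\T$, $H$ and $G$.

Step~1 becomes the minimality argument for the $ax+b$ group (compare
\cite{DS}). Since $\sigma$ is Hausdorff, there is a $\sigma$-neighborhood $U$
of $e$ in $M_+$ such that no commutator of two elements of $U$ equals
$(1,0,0)\in H_\R$. For some $\eps\in(0,1)$, the set $U$ contains all
$t\in\R_+$ with $|t-1|\le\eps$. We have $[t,(a,0,0)]=((t-1)a,0,0)$. So if
$(a,0,0)\in U$, then $|a|<1/\eps$, for otherwise we could take $t=1+1/a$. By
Lemma~\ref{l:bounded}, $\sigma$ induces the usual topology on $\R$.

Step~2 is unchanged, with the interval $(-\frac14,\frac14)$ in place of the
arc. In Step~3 we have $m_\lambda=u_\lambda(t_\lambda,g_\lambda)$, and we
obtain $t_\lambda g_\lambda x\to x$ for all $x\in E$. Taking norms for one
$x\ne0$ gives $t_\lambda\to1$. Hence $g_\lambda x\to x$ for all $x$, and
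$g_\lambda\to e$ by (P3). Step~4 is unchanged. Thus $M_+$ is minimal.

The kernel $H_\R\leftthreetimes\R_+$ is the group $M_+$ for the trivial
group, so it is minimal. It is Weil complete by two applications of
Lemma~\ref{l:complete}. It is also solvable, and metrizable of weight at most
$w(G)$. Properties (c)--(e) now follow as in Theorem~\ref{t:main}.
\end{proof}

\end{document}
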